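\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\SL}{{\rm SL}_2({\mathbb C})}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fv}{{\mathfrak v}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\dv}{div}

\begin{document}

\baselineskip=15pt

\title[Local homogeneity of holomorphic $\SL$-geometries]{Local homogeneity of holomorphic
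$\SL$-geometries on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Holomorphic $\SL$-geometries on compact complex manifolds of dimension $3\leq n\leq 7$ are locally
homogeneous. This fails for $n=9$ and for every $n\geq 11$. A conjecture of Biswas and Dumitrescu,
which concerns odd $n$, is thereby decided in each dimension. Every counterexample is a bundle of
parallelizable manifolds over a projective Calabi--Yau orbifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a complex manifold of dimension $n\geq 3$. A holomorphic $\SL$-geometry on $X$ presents
the tangent vectors as binary forms of degree $n-1$, up to unimodular substitutions. Formally, it
is an isomorphism $TX\simeq S^{n-1}E$, where $E$ is a rank two holomorphic vector bundle with
trivialized determinant (see Definition \ref{def}). It determines a holomorphic Riemannian metric
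if $n$ is odd, and a nondegenerate holomorphic two-form if $n$ is even.

Biswas and Dumitrescu proved that a compact K\"ahler manifold with such a geometry is finitely
covered by a torus \cite[Corollary 3.2]{BD1}. Outside the K\"ahler class there are many more
examples, among them all parallelizable manifolds and the threefolds of Ghys \cite{Gh}. It is
conjectured in \cite[Section 5]{BD1} that, in odd dimension, every $\SL$-geometry on a compact
complex manifold is locally homogeneous. This article decides the conjecture in each dimension:
{\it for odd $n\geq 3$, it is true if and only if $n\leq 7$.}

We now describe the individual results. None of them assumes that $X$ is K\"ahler.

Section \ref{s3} treats an arbitrary holomorphic affine connection with a parallel volume form on a
compact manifold. Theorem \ref{fib} says that {\it if the local Killing fields have trivial
isotropy at one point, then they have trivial isotropy everywhere, and their orbits are the fibers
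of a holomorphic fiber bundle over an orbifold with vanishing first Chern class.}

Section \ref{s4} gives the structure of the $\SL$-geometries that are not locally homogeneous, in
all dimensions. By Theorem \ref{struct}, {\it for such a geometry on a compact manifold $X$,
\begin{itemize}
\item the orbits of the Killing fields are the fibers of a holomorphic fiber bundle
$\pi:X\to Y$ with parallelizable fiber;

\item $Y$ is a projective orbifold with $c_1(Y)=0$;

\item $E=\pi^*(L\oplus L^{-1})$ for an ample line bundle $L$ on $Y$.
\end{itemize}}

This turns the conjecture into a problem on lattices in complex Lie groups. In Section \ref{s5} we
deduce Theorem \ref{low}: {\it in dimensions $3\leq n\leq 7$, every holomorphic $\SL$-geometry on
a compact complex manifold is locally homogeneous.} In dimension seven the last case is excluded by
a transcendence result, the six exponentials theorem.

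In Section \ref{s6} we prove Theorem \ref{high}: {\it for $n=9$ and for every $n\geq 11$, there is
a compact complex $n$-fold with a holomorphic $\SL$-geometry that is not locally homogeneous on any
nonempty open set.} The even dimensions $8$ and $10$, which lie outside the conjecture, remain
undecided.

The closest earlier result is Dumitrescu's theorem that holomorphic Riemannian metrics on compact
threefolds are locally homogeneous \cite{Du1}. It contains the case $n=3$, which to our knowledge
was the only known case of the conjecture. In higher dimension, local homogeneity of geometric
structures of affine type was proved for some classes of non-K\"ahler Calabi--Yau manifolds, for
instance those with polystable tangent bundle \cite{BD2,BD4}. Compact simply connected manifolds
carry no holomorphic Riemannian metric \cite{BD3}. The general theory of Killing fields
\cite{Gro,Du2} describes their orbits on a dense open set; the point of Theorem \ref{fib} is to
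control the complement. Its proof uses the classical principal value currents \cite{At,HL}. Our
examples use Klyachko's description of toric bundles by filtrations \cite{Kl}, the logarithmic
connections on such bundles \cite{BDP}, and arithmetic lattices in solvable complex groups (see
\cite{Wi}).

Some open questions are listed in the final section.

\section{Holomorphic $\SL$-geometries and their Killing fields}\label{s2}

All manifolds are connected. We write $n=m+1\geq 3$.

\begin{definition}\label{def}
A holomorphic $\SL$-{\it geometry} on a complex $n$-fold $X$ consists of a rank two holomorphic
vector bundle $E$, a trivialization of $\bigwedge^2E$, and a holomorphic isomorphism
$\varphi:TX\to S^mE$.
\end{definition}

The trivialization identifies each $S^pE$ with its dual. In particular $T^*X=S^mE$.

\begin{definition}
Let $G$ be a connected linear algebraic group, with a representation $G\to{\rm SL}_n(\C)$ whose
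kernel is finite. A {\it unimodular geometry} on $X$ consists of a holomorphic principal $G$-bundle
$P$, an isomorphism $TX\simeq P\times_G\C^n$, and a holomorphic connection $\nabla$ on $P$.
\end{definition}

A unimodular geometry has a parallel holomorphic volume form $\Omega$. We write $|\Omega|^2$ for
the associated real volume form, and $\dv$ for the divergence with respect to $\Omega$.

An $\SL$-geometry is canonically a unimodular geometry, with $P$ the bundle of unimodular frames of
$E$. Indeed, adding $A\in{\rm Hom}(S^m\C^2,\mathfrak{sl}_2)$ to a connection changes its torsion by
$\delta A(u,v)=A(u)v-A(v)u$, and $\delta$ is injective. For $n=3$ this is the uniqueness of the
Levi-Civita connection. For $n\geq4$, let $A\neq0$ satisfy $\delta A=0$. The image of $A$ kills
$\ker A\neq 0$. A nonzero element of $\mathfrak{sl}_2$ kills at most a line in $S^m\C^2$. So
$\ker A$ is a line and $A$ is surjective, contradicting irreducibility. Now fix an invariant
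complement of the image of $\delta$. Locally, and hence globally, exactly one holomorphic
connection has its torsion in this complement.

Consider a unimodular geometry on a compact manifold $X$. The connection and the soldering form
trivialize $TP$. A {\it Killing field} is a local holomorphic vector field on $P$ that commutes
with the constant vector fields of this trivialization. We identify it with its projection to $X$,
which preserves $\Omega$. The torsion, the curvature, and their covariant derivatives up to a given
order define a $G$-equivariant holomorphic map
$$\Phi:P\longrightarrow W$$
to a finite dimensional algebraic $G$-module. The following lemma is classical \cite{No,Am,Gro}.

\begin{lemma}\label{kill}
If the order is large enough, then $\Phi$ has constant rank, the Killing fields form a local
system, and evaluation at any $p\in P$ identifies their germs with $\ker d\Phi_p$.
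\end{lemma}

\begin{proof}
Define a connection on $TP$ by $\nabla'_Z\xi=[Z,\xi]$ for constant $Z$. Its parallel sections are
the Killing fields. The differentials of all iterated derivatives of the structure functions
generate a coherent subsheaf of $T^*P$. It is $\nabla'$-invariant, so it is a subbundle. Finitely
many derivatives generate it, because $X$ is compact. Its annihilator contains the Killing fields.
The curvature of $\nabla'$ vanishes on the annihilator, since its value on $\xi$ is given by the
derivatives of the structure functions along $\xi$.
\end{proof}

We fix such a $\Phi$. The {\it isotropy} at $x\in X$ is the algebra of germs of Killing fields that
vanish at $x$. For $p$ over $x$, it is the Lie algebra of the stabilizer of $\Phi(p)$ in $G$. It
fixes the value at $x$ of every tensor invariant under the Killing fields. The {\it local orbits},
that is, the orbits of the Killing fields in $X$, are the connected components of the sets
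$\Phi^{-1}(Gw)/G$.

The geometry is {\it locally homogeneous} if its local automorphisms act transitively on $X$. By
Lemma \ref{kill}, this holds if and only if $\Phi(P)$ is a single $G$-orbit, and if and only if $X$
is a single local orbit.

\section{Unimodular geometries with trivial isotropy}\label{s3}

We need a standard property of principal values \cite{HL}. We recall a proof by the method of
\cite{At}.

\begin{lemma}\label{stokes}
Let $\beta$ be an $(n-1,n)$-form on a compact complex $n$-fold, smooth outside a divisor $\Xi$.
Assume that $\beta$ is locally a smooth form divided by a power of an equation of $\Xi$, and that
$\partial\beta$ is bounded. Then $\int\partial\beta=0$.
\end{lemma}

\begin{proof}
We may assume that $\Xi$ is reduced with simple normal crossings. Let $s$ be its canonical section,
and choose a Hermitian norm. For ${\rm Re}\,\lambda\gg0$,
$$\int|s|^{2\lambda}\,\partial\beta=-\lambda\int|s|^{2\lambda}\,\partial\log|s|^2\wedge\beta.$$
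The last integral is a finite sum of integrals of $\prod_i|z_i|^{2\lambda}z_i^{-k_i}$ against test
forms that are entire in $\lambda$. We have
$$(\lambda-1)\cdots(\lambda-k+1)\,|z|^{2\lambda}z^{-k}
=\partial_z^{\,k-1}\bigl(|z|^{2\lambda}z^{-1}\bigr).$$
Integration by parts therefore extends that integral meromorphically to ${\rm Re}\,\lambda>-1/2$,
with no pole at $0$. Put $\lambda=0$.
\end{proof}

The local groups of our orbifolds need not act effectively, and bundles on orbifolds are orbifold
bundles. A fiber bundle with fiber $F$ has the form $(\Delta\times F)/\Sigma$ over a chart
$\Delta/\Sigma$.

\begin{theorem}\label{fib}
Let $X$ be a compact complex manifold with a unimodular geometry whose isotropy is trivial at some
point. Then the following hold.
\begin{enumerate}
\item The isotropy is trivial at every point.

\item The local orbits are the fibers of a holomorphic fiber bundle $\pi:X\to Y$ over a compact
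complex orbifold. The fiber is a compact parallelizable manifold.

\item $P$ is the pullback of a principal $G$-bundle $P_Y$ on $Y$, and $\Phi$ descends to an
immersion $P_Y\to W$.

\item The canonical bundle $K_Y$ has a flat Hermitian metric.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $r$ be the dimension of the Killing algebra. We shall show that the generic local orbits have a
constant finite Haar volume, whereas this volume would be unbounded near a point with nontrivial
isotropy.

{\it Step 1: an invariant meromorphic frame.} Take $p$ such that $\Phi(p)$ has finite stabilizer.
Let $A\subset W$ be an affine subspace of codimension $\dim G$ meeting $G\Phi(p)$ transversally at
$\Phi(p)$. The irreducible component of $\Phi^{-1}(A)$ through $p$ is generically finite over $X$.
Its equations are polynomial along the fibers of $P$, so its closure in a fiberwise projective
compactification of $P$ is analytic. Resolving this closure gives a compact manifold
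$\widetilde X$, a generically finite surjection $\tau:\widetilde X\to X$, and a meromorphic section
$\sigma$ of $\tau^*P$. We may assume that $\Phi\circ\sigma$ is a holomorphic map to
${\mathbb P}(W\oplus\C)$. Let $f:\widetilde X\to B$ be its Stein factorization.

Choose a divisor $\Xi\subset\widetilde X$ and a smooth dense Zariski open set $B^0\subset B$ such
that:
\begin{itemize}
\item $f$ is a submersion over $B^0$, and $f(\widetilde X\setminus\Xi)=B^0$;

\item outside $\Xi$, the map $\tau$ is a local biholomorphism, $\sigma$ is holomorphic, $A$ is
transverse to the orbit of $\Phi\circ\sigma$, and $\ker df=\ker d(\Phi\circ\sigma)$.
\end{itemize}
Outside $\Xi$ the Killing fields are tangent to $\sigma$, since they preserve $\Phi$. So they
commute with the meromorphic vector fields $v_1,\dots,v_n$ of the frame $\sigma$. A basis of
Killing fields is there a frame of $\ker df$.

{\it Step 2: the volume of the orbits.} We write $\Omega$ also for $\tau^*\Omega$. The direct image
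$\nu=f_*|\Omega|^2$ is a smooth positive volume form on $B^0$. In local coordinates $b$ on $B^0$,
write $\nu=\rho\,|db|^2$.

Let $v$ be one of the $v_j$. The fibers of $f$ remain connected after removing $\Xi$. Hence $v$
projects to a holomorphic vector field $v'$ on $B^0$, and $\dv v$ is a function on $B^0$. For a
test function $\phi$ on $B^0$, Lemma \ref{stokes} applied to
$\phi\,\iota_v\Omega\wedge\overline\Omega$ gives $\int(v'\phi+\phi\dv v)\,\nu=0$. Thus
\begin{equation}\label{div}
\dv v=\dv_{db}v'+v'(\log\rho).
\end{equation}
Let $\xi_1,\dots,\xi_r$ be a local basis of Killing fields. Outside $\Xi$ we have
$$\alpha:=\iota_{\xi_1}\cdots\iota_{\xi_r}\Omega=a\,f^*db,$$
where $a$ is holomorphic and nowhere zero. Since $v$ commutes with the $\xi_i$, the Lie derivative
of $\alpha$ along $v$ is $(\dv v)\alpha$. Comparing with \eqref{div} gives $v(a)/a=v'(\log\rho)$.
So the real function $c=|a|^2/\rho$ is killed by all the $v_j$, and is therefore locally constant.
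It depends on the basis $\xi_i$, but not on the coordinates $b$.

Let $U\subset X$ be any ball, and fix the basis $\xi_i$ on $U$. On an $r$-dimensional orbit in $U$
we have the Haar form $|\xi_1^*\wedge\dots\wedge\xi_r^*|^2$. Let $\widetilde U$ be a connected
component of $\tau^{-1}(U)$. It is proper and surjective over $U$. The function $c$ is a positive
constant on the connected set $\widetilde U\setminus\Xi$. For $b\in B^0$,
$$\rho(b)=\int_{f^{-1}(b)}|\Omega/db|^2\ \geq\ c\,\rho(b)
\int_{f^{-1}(b)\cap\widetilde U}|\xi_1^*\wedge\dots\wedge\xi_r^*|^2.$$
The sets $S=\tau(f^{-1}(b)\cap\widetilde U)$ are closed analytic subsets of $U$ of pure dimension
$r$, invariant under the Killing fields. Their union is dense in $U$, and we have just shown that
their Haar volumes are at most $1/c$.

{\it Step 3: the isotropy does not jump.} Suppose that the isotropy at $x_0\in U$ has dimension
$h>0$. We may assume that $\xi_1,\dots,\xi_h$ vanish at $x_0$. Flow a small transversal through
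$x_0$ successively along $\xi_{h+1},\dots,\xi_r$. This gives coordinates
$(t,z)\in\C^{r-h}\times\C^{n-r+h}$, centered at $x_0$, in which every invariant analytic set $S$ is
the product of the $t$-polydisc with a set $S'$. Along $\{z=0\}$ the Killing fields have rank
$r-h$. Hence
$$|\xi_1\wedge\dots\wedge\xi_r|\leq C|z|^h.$$
The Haar form on $S$ is the Euclidean volume form divided by $|\xi_1\wedge\dots\wedge\xi_r|^2$. So
the Haar volume of $S$ is at least a constant times $\int_{S'}|z|^{-2h}d{\rm vol}$.

Take $S$ as in Step 2, so that $S'$ has pure dimension $h$. Suppose that $S'$ has a point with
$|z|\leq\varepsilon$. By Lelong's inequality there are constants $C',R>0$, independent of $S$, such
that ${\rm vol}(S'\cap\{|z|\leq u\})\geq C'u^{2h}$ for $2\varepsilon\leq u\leq R$. Consequently
$$\int_{S'}|z|^{-2h}d{\rm vol}\ \geq\ 2hC'\log(R/2\varepsilon).$$
As $\varepsilon$ can be arbitrarily small, this contradicts Step 2. This proves (1).

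{\it Step 4: the fibration.} All points of $\Phi(P)$ now have finite stabilizer. For
$w\in\Phi(P)$, the boundary of $Gw$ consists of smaller orbits, so it misses $\Phi(P)$. Hence
$\Phi^{-1}(Gw)/G$ is compact, and so is its finite cover $\Phi^{-1}(w)$. Thus the leaves of
$\ker d\Phi$ are compact. Their holonomy is trivial, because $\Phi$ embeds small transversals. By
Reeb stability the leaf space $P_Y$ is a Hausdorff complex manifold, and $P\to P_Y$ is a proper
submersion. The group $G$ acts properly on $P_Y$ with finite stabilizers. Let $Y$ be the quotient
orbifold. This gives (3).

The constant vector fields descend to $P_Y$ and span its tangent bundle. Their flows trivialize
$P\to P_Y$ locally. The Killing fields are transitive on a fiber $F$, so a constant field tangent
to $F$ at one point is tangent to it everywhere. Hence $F$ is parallelizable, which gives (2).

Finally, over a chart of $Y$ we have $\Omega=g(y)\,dy\wedge\Omega_F$ on $\Delta\times F$, with $g$
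holomorphic and nowhere zero. So $\pi_*|\Omega|^2$ is locally a constant multiple of $|g\,dy|^2$.
This volume form defines the metric in (4).
\end{proof}

\section{$\SL$-geometries that are not locally homogeneous}\label{s4}

\begin{theorem}\label{struct}
Let $X$ be a compact complex manifold of dimension $n\geq3$, with a holomorphic $\SL$-geometry that
is not locally homogeneous. Then the local orbits are the fibers of a holomorphic fiber bundle
$\pi:X\to Y$ such that:
\begin{enumerate}
\item the fiber is a compact parallelizable manifold;

\item $Y$ is a projective orbifold of positive dimension, with $c_1(Y)=0$ in real cohomology;

\item $E\simeq\pi^*(L\oplus L^{-1})$ for an ample line bundle $L$ on $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $G=\SL$. Invariant polynomials on $W$ give holomorphic functions on $X$, so they are constant
on $\Phi(P)$. Hence $\Phi(P)$ contains at most one closed orbit. Since $\Phi(P)$ is not a single
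orbit, the orbit of $\Phi(p)$ is not closed for generic $p$.

{\it Step 1: the isotropy is trivial.} By Theorem \ref{fib}, it is enough to exclude the case where
it is nontrivial everywhere. Assume that we are in this case.

A vector fixed by a maximal torus has a closed orbit. Indeed, its orbit under a Borel subgroup
$B$ containing that torus is an orbit of a unipotent group, so it is closed, and $G/B$ is compact.
The generic isotropy is therefore unipotent and one-dimensional.

Let $\cR_p\subset H^0(X,S^pE)$ be the space of sections invariant under the Killing fields, and put
$\cR=\bigoplus_p\cR_p$. This graded algebra contains the irreducible components of $\Phi$. If
$s\in\cR_p$, it also contains those of $\nabla s$. At a generic point, and hence at every point,
the homogeneous elements of $\cR$ of positive degree are multiples of powers of one vector of $E$.

We claim that these elements have no common zero. Suppose that they all vanish at $x$, and let
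$s\in\cR_p$ with $p>0$. The tensor $\nabla s$ can have a component of degree zero only if $p=m$.
In that case $s$ is a vector field and the component is
$${\rm tr}\,\nabla s=\dv s+\eta(s),$$
where $\eta$ is a trace of the torsion. Both terms are constants. The first has integral zero
against $|\Omega|^2$, and the second vanishes at $x$. So all nonzero components of $\nabla s$ have
positive degree. By induction, all covariant derivatives of $s$ vanish at $x$, and $s=0$. Then
$\Phi$ is constant, which is a contradiction.

Hence there is a line subbundle $L\subset E$ with $\cR_p\subset H^0(X,L^p)$ for all $p$. If every
$\cR_p$ had dimension at most one, the components of $\Phi$ would be constant in suitable local
frames of $L$, and the geometry would be locally homogeneous. So some $\cR_p$ defines a nonconstant
holomorphic map from $X$ to a projective space. The differential of a quotient of two elements of
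$\cR$ of equal degree is fixed by the isotropy, so it lies in $L^m\subset T^*X$. Thus this map has
rank one. Its Stein factorization is a map $X\to C$ onto a smooth compact curve, and all such
quotients are pulled back from $C$.

Let $D:S^pE\to S^{p+m}E$ be $\nabla$ followed by multiplication. It is a derivation which preserves
$\cR$. Choose independent $s,t\in\cR_p$ such that $s$ vanishes somewhere. Then $\omega=Ds/s$ is a
meromorphic section of $L^m\subset T^*X$. The formula
$$\omega=\frac{s\,Ds}{s\,Dt-t\,Ds}\;d(t/s)$$
shows that $\omega$ is pulled back from $C$. Write locally $s=g\ell^p$, with $\ell$ a frame of $L$.
Then $(\omega-dg/g)\,\ell=p\,D\ell$, so $\omega-dg/g$ is holomorphic. Therefore $\omega$ comes from
a meromorphic form on $C$ whose residues are nonnegative and not all zero. This contradicts the
residue theorem.

{\it Step 2: the line bundle.} Theorem \ref{fib} now gives $\pi$, statement (1), and $c_1(Y)=0$. We
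have $\dim Y>0$, because $X$ is not a single local orbit. Also $E=\pi^*E_Y$, and $\Phi$ is an
immersion on the frame bundle $P_Y$ of $E_Y$.

Decompose $W$ into spaces of binary forms. For a line $l\subset\C^2$, let $W(l)$ consist of the
vectors each of whose components, of degree $p$, has the factor $l$ with multiplicity at least
$p/2$. This is the sum of the nonnegative weight spaces for the Borel subgroup $B$ fixing $l$. By
the Hilbert--Mumford criterion \cite{Bir}, a vector with nonclosed orbit lies in some $W(l)$. The
union of the $W(l)$ is closed, so it contains $\Phi(P)$. A vector lying in two distinct $W(l)$ is
fixed by a torus. So the line $l$ is unique at every point of $P_Y$. These lines form an analytic
subset of the bundle of lines in $E_Y$, which maps bijectively to $Y$. Hence they define a
holomorphic line subbundle $L\subset E_Y$.

Let $P_B\subset P_Y$ be the corresponding reduction to $B$, for a fixed $l$. Then
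$\Phi:P_B\to W(l)$ is an equivariant immersion. Let $Y'\subset Y$ be an irreducible subvariety of
positive dimension, and let $Z$ be the Zariski closure of $\Phi(P_B|_{Y'})$. As $\dim Z>\dim B$,
Rosenlicht's theorem gives a nonconstant $B$-invariant rational function on $Z$. Since $B$ is
connected and solvable, this function is a quotient of two regular semi-invariants of equal weight.
These define two independent sections of $L^j|_{Y'}$. Here $j\geq0$ by the definition of $W(l)$,
and $j\neq0$ because $Y'$ is compact. A nonzero combination of the two sections vanishes somewhere.

So on every positive dimensional subvariety, a positive power of $L$ has a nonzero section that
vanishes somewhere. This is Grauert's criterion for ampleness \cite[\S3]{Gra}, which we apply on
the underlying complex space of $Y$. Hence $L$ is ample and $Y$ is projective.

Since $c_1(Y)=0$, the Kodaira vanishing theorem for orbifolds \cite{Ba} gives $H^1(Y,L^2)=0$. So
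the extension $0\to L\to E_Y\to L^{-1}\to0$ splits.
\end{proof}

\section{$\SL$-geometries in dimension at most seven}\label{s5}

We use the six exponentials theorem \cite[Chapter 1]{Wal}: if the complex numbers $x_1,x_2$ are
linearly independent over $\Q$, and so are $y_1,y_2,y_3$, then one of the numbers $e^{x_iy_j}$ is
transcendental. All lattices below are cocompact.

\begin{lemma}\label{arith}
Let $\fa\subset\C^N$ be a complex subspace of dimension one or two. Let $\chi_1,\dots,\chi_N$ be
the coordinates restricted to $\fa$, and let $\Lambda\subset\fa$ be a lattice. Suppose that a group
surjecting onto $\Lambda$ acts on $\C^N$ by triangular matrices with diagonal entries
$e^{\chi_i}$, and preserves a lattice of $\C^N$. Suppose also that $\fa$ contains a rational vector
$\mu$ with $\mu_1<0$ and $\mu_2,\dots,\mu_N>0$. Then $N\neq4$. If $\dim\fa=1$, then $N=2$.
\end{lemma}

\begin{proof}
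Put $\epsilon_i=e^{\chi_i}|_\Lambda$. These characters take values in the algebraic units. The
multiset $\{\epsilon_i,\overline\epsilon_i\}$ is stable under ${\rm Gal}(\overline\Q/\Q)$. The
determinant has modulus one, so $\sum\chi_i=0$.

Suppose first that $\Lambda\cap\C\mu$ has rank two, as it does when $\dim\fa=1$. Scale $\mu$ to a
primitive integral vector, and take $t\mu\in\Lambda$ with ${\rm Re}\,t\neq0$. Then $\alpha=e^t$ is
a unit with $|\alpha|\neq1$. For a Galois automorphism $g$, put
$$u=\log|g\alpha|/\log|\alpha|,\qquad v=\log|g\overline\alpha|/\log|\alpha|.$$
The multiset $\{u\mu_i,v\mu_i\}$ equals $\{\mu_i,\mu_i\}$. Comparing the largest absolute values
and the sums of squares gives $|u|=|v|=1$. Since $\alpha$ is a unit, $u=-1$ for some $g$. Hence the
multiset $\{\mu_i\}$ is symmetric about zero, and $N=2$.

Otherwise $\dim\fa=2$, and the image of $\Lambda$ in $\fa/\C\mu\simeq\C$ has rank at least three.
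By the six exponentials theorem, the rational combinations of the $\chi_i$ that vanish on $\mu$
span at most a line over $\Q$. So the $\chi_i$ span at most a plane over $\Q$.

Let $\mathcal X$ be the group generated by the $\epsilon_i$ and the $\overline\epsilon_i$, tensored
with $\mathbb R$. For a character $\epsilon$, extend $\log|\epsilon|$ to a real linear form on
$\fa$ and evaluate it at $\mu$. This defines a linear form on $\mathcal X$, with value $\mu_i$ at
both $\epsilon_i$ and $\overline\epsilon_i$. Each Galois orbit has sum zero in $\mathcal X$,
because units have norm $\pm1$. So each orbit in $\{\epsilon_i,\overline\epsilon_i\}$ contains
$\epsilon_1$ or $\overline\epsilon_1$, and there is only one orbit.

The Galois group acts on $\mathcal X$ through a finite group. For an invariant Euclidean metric,
the $\epsilon_i$ are thus vectors of equal length in a plane, with sum zero. Four such vectors form
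two opposite pairs. This would make two of the $\mu_i$ negative, so $N\neq4$.
\end{proof}

\begin{theorem}\label{low}
Every holomorphic $\SL$-geometry on a compact complex manifold of dimension $3\leq n\leq7$ is
locally homogeneous.
\end{theorem}

\begin{proof}
Suppose not, and take $\pi:X\to Y$ and $L$ from Theorem \ref{struct}. Put $d=\dim Y$. We may
replace $Y$ by finite \'etale orbifold covers. By \cite{Wan} the fiber is $K/\Gamma$, where $K$ is
a simply connected complex Lie group and $\Gamma$ is a lattice. Let $\fk$ be the Lie algebra of
$K$. The sheaf
$$\cA=\pi_*TX=L^m\oplus L^{m-2}\oplus\dots\oplus L^{-m}$$
carries the Lie bracket of vector fields. It fits in an exact sequence
$$0\longrightarrow\fv\longrightarrow\cA\longrightarrow TY\longrightarrow0,$$
where $\fv$ is a bundle of Lie algebras with fiber $\fk$. Characteristic ideals of $\fk$ define
$\cA$-invariant subbundles of $\fv$, which we denote by the same letters. We write $\cA_{>0}$,
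$\cA_{\leq0}$, and so on, for the partial sums of the $L^j$. Note that $\cA_{\leq0}$ has rank at
most four, and $\cA_{<0}$ has rank at most three.

{\it Step 1: slopes.} Compute degrees with the polarization $L$, normalized so that $\deg L=1$.
Call a vector bundle {\it neutral} if it is semistable of degree zero. The bundle $TY$ is neutral,
since $c_1(L)$ contains a Ricci-flat K\"ahler metric \cite{Ca}.

A bundle $M$ with a holomorphic connection is neutral (compare \cite{Bi}). Indeed, if $M'$ is its
maximal destabilizing subsheaf, the second fundamental form $M'\otimes TY\to M/M'$ vanishes for
slope reasons. So $M'$, like $M$, has a connection and degree zero.

An invariant subquotient of $\fv$ on which $\fv$ acts trivially has a connection. Hence the
quotient of $\cA$ by any term of the lower central series of $\fv$ is neutral. The same holds for
any subbundle of $\cA$ that is closed under the bracket and surjects onto $TY$. We shall use two
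further facts.

\smallskip
(A) {\it If a direct summand of $\cA$ has a neutral quotient of rank $\rho\geq2$, then it has at
least $\rho+1$ summands $L^j$ with $j\leq0$.}
\smallskip

By the Krull--Schmidt theorem, a direct summand is a sum of some of the $L^j$. The positive ones
map to zero, so the others surject. If there were exactly $\rho$ of them, the surjection would be
an isomorphism. But their sum has negative degree.

\smallskip
(B) {\it Let $n$ be odd, and let $\zeta$ generate the summand $L^0$. Then $\zeta$ is a section of
$\fv$. The generalized kernel $\cA^0$ of $\ad\zeta$ is a direct summand of $\cA$, is closed under
the bracket, and surjects onto $TY$. The fibers of $\fv^0=\fv\cap\cA^0$ are not nilpotent.}
\smallskip

As a direct summand of $E$, the bundle $\pi^*L$ has a holomorphic connection. Differentiation along
$\zeta$ lifts the image of $\zeta$ in $H^0(Y,TY)$ to the ample bundle $L$. This vector field
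therefore has a zero, by Borel's fixed point theorem. It is parallel by Bochner's theorem, so it
vanishes. Thus $\ad\zeta$ is an $\cO_Y$-linear derivation of $\cA$, with image in $\fv$ and with
constant characteristic polynomial. This gives the assertions on $\cA^0$, and shows that the fibers
of $\fv^0$ are mutually isomorphic. If they were nilpotent, $\cA^0$ would be neutral of rank at
least two, contradicting (A).

{\it Step 2: $\fk$ is solvable.} Suppose not. Let $\mathfrak r$ be the radical, and put
$\fs=\fv/\mathfrak r$ and $\mathcal B=\cA/\mathfrak r$. Since $\dim\fk\leq6$, after a finite cover
$\fs$ is a sum of one or two bundles with fiber $\mathfrak{sl}_2$. Let $\fs_+$ be the part of
positive slope in the Harder--Narasimhan filtration of $\fs$. It is isotropic for the Killing form,
so it has rank at most one in each factor.

The sheaf $\mathcal B/\fs_+$ has no positive slope, so it is a quotient of $\cA_{\leq0}$. Comparing
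ranks shows that $\fs$ has rank three. If $\fs_+=0$, then $\mathcal B$ is neutral of rank at least
four, contradicting (A). So $\fs_+$ has rank one. The sheaf $\fs_+^\perp/\fs_+$ has degree zero,
and $\fs/\fs_+^\perp$ has negative degree.

The bundle $\cA_{<0}$ does not surject onto $\mathcal B/\fs_+$. Indeed, by ranks such a surjection
would be an isomorphism, while $\cA_{<0}$ has no nonzero subsheaf of degree zero. So $n$ is odd,
and the image of $\zeta$ in $\fs$ lies in $\fs_+^\perp$ but not in $\fs_+$. Its Killing norm is
then a nonzero constant. Hence it is semisimple, and its two root bundles are $\fs_+$ and the dual
of $\fs_+$.

The sum of the generalized eigenspaces of $\ad\zeta$ with nonzero eigenvalue surjects onto these
root bundles. So it has a negative summand, and $\cA^0$ has at most three nonpositive summands. By
(A), the neutral bundle $\cA^0/[\fv^0,\fv^0]$ has rank at most two. The algebra $\fv^0$ is
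solvable, with $[\fv^0,\fv^0]\subset\mathfrak r$. It is therefore spanned by $\zeta$ and the
nilpotent ideal $[\fv^0,\fv^0]$. Since $\ad\zeta$ is nilpotent on $\fv^0$, this algebra is
nilpotent. This contradicts (B).

{\it Step 3: the weights of $\fk$.} Let $\fn$ be the nilradical of $\fk$, and put $\fa=\fk/\fn$.
Let $\fm\subset\fn$ be the last term of the lower central series of $\fk$. Define
$$\fm_1=\fm,\qquad\fm_{i+1}=[\fm,\fm_i],\qquad V_i=\fm_i/\fm_{i+1}.$$
Since $[\fk,\fm]=\fm$, the weights of $\fk$ on $V_1$ are nonzero. They span $\fa^*$. After a finite
cover they are globally defined, and $\fv/\fn=\fa\otimes\cO_Y$. The extension $\cA/\fn$ of $TY$
then has a class $e\in H^1(Y,\Omega^1_Y)\otimes\fa$.

Suppose that $\fv$ acts on an invariant subquotient $M$ by a scalar $\chi\in\fa^*$. Then the Atiyah
class of $M$ is $\pm\chi(e)\cdot{\rm id}$. So ${\rm End}\,M$ has a connection, and $M$ is
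semistable. Its slope is $\chi(\mu)$, for a vector $\mu\in\fa$ that depends only on $e$. The
nilpotent algebra $\fk/\fm$ acts on $V_i$. Hence $V_i$ is the direct sum of its generalized weight
bundles, and these are semistable with rational slopes $\chi(\mu)$. We call these numbers, counted
with multiplicity, the slopes of $V_i$.

By Mostow's theorem \cite[Chapter III]{Ra}, $\Gamma\cap\exp\fn$ is a lattice in $\exp\fn$, and the
image $\Lambda$ of $\Gamma$ in $\fa$ is a lattice. So the real Lie algebra $\fn$ has a rational
structure with a $\Gamma$-invariant lattice. Choose $\gamma\in\Gamma$ without eigenvalue $1$ on
$V_1$. The subspace $(\Ad\gamma-1)^{\dim\fn}\fn$ is rational, lies in $\fm$, and surjects onto
$V_1$. It therefore generates $\fm$. Hence all the $\fm_i$ are rational, and $\Gamma$ preserves a
lattice in each $V_i$. In particular, the sum of the weights of $V_i$ has zero real part on
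$\Lambda$, so it vanishes. Thus
\begin{equation}\label{sum}
\text{the slopes of each $V_i$ have sum zero.}
\end{equation}

{\it Step 4: only one slope of $V_1$ is nonpositive.} Put $a=\dim\fk/\fm\geq1$ and
$\delta=\deg\cA_{>0}$. The bundle $\cA/\fm$ is neutral of rank $d+a$. So $\cA_{>0}\subset\fm$, and
$d+a\leq3$ by (A).

If $a=2$, then (A) gives $d=1$ and $n=7$. We have $\fm=M\oplus\cA_{>0}$, where $M$ is the kernel of
$\cA_{\leq0}\to\cA/\fm$. It is a line bundle of degree $-\delta$. Here $\dim\fm=4$.

If $a=1$ and $n$ is odd, then $\zeta$ lies in $\fm$. Otherwise some fiber of $\fv^0$ would be
spanned by $\zeta$ and a nilpotent ideal, contradicting (B). So for $a=1$ and either parity of $n$,
the bundle $\cA_{<0}$ surjects onto $\cA/\fm$. By (A), $d=1$ and $n\in\{6,7\}$. We have
$\fm=M\oplus\cA_{\geq0}$, where again $M$ is a line bundle of degree $-\delta$. Here $\dim\fm$ is
$4$ or $5$. Moreover $\dim\fa=1$, and $\mu\neq0$ because $\fm$ is not neutral. So no slope of $V_1$
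is zero.

In both cases, the part of $V_1$ of nonpositive slope is a quotient of $M$. It is nonzero by
\eqref{sum}. So one slope of $V_1$ is $-\delta$, and the others are positive. Also $\delta>m$,
since $n\geq6$.

{\it Step 5: conclusion.} By Lemma \ref{arith}, either $\dim V_1=2$, or $\dim V_1=3$ and
$\dim\fm=4$.

In the second case $V_2$ is a line bundle. Its slope is the sum of two of the three slopes of
$V_1$, that is, minus the third. This is nonzero, contradicting \eqref{sum}.

In the first case the slopes of $V_1$ are $\pm\delta$. Since $\dim\fm\geq4$, the bundle $V_2$ has
rank one and slope zero, and $V_3\neq0$. The slopes of $V_3$ are among $\pm\delta$, and both occur
by \eqref{sum}. Hence $\dim\fm=5$, and $V_3=\fm_3$ is a subbundle of $\cA$. So $\cA$ contains a
line bundle of degree $\delta>m$, which is impossible.
\end{proof}

\section{$\SL$-geometries in higher dimension}\label{s6}

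Let $C$ be an elliptic curve, $K$ a complex linear algebraic group with a lattice $\Gamma$, and $Q$
a holomorphic principal $K$-bundle on $C$. The manifold $X=Q/\Gamma$ is compact. Its tangent bundle
is the pullback of the Atiyah bundle $\At(Q)=TQ/K$. We look for $Q$ such that
\begin{equation}\label{goal}
\At(Q)\simeq L^m\oplus L^{m-2}\oplus\dots\oplus L^{-m}=S^m(L\oplus L^{-1}),\qquad\deg L>0.
\end{equation}

\begin{lemma}\label{nonhom}
If \eqref{goal} holds with $m\geq8$, then $X$ has a holomorphic $\SL$-geometry that is not locally
homogeneous.
\end{lemma}

\begin{proof}
Let $E$ be the pullback of $L\oplus L^{-1}$, and let $\varphi:TX\to S^mE$ be given by \eqref{goal}.
Consider the equivariant map
$$\textstyle\bigwedge^2S^m\C^2\otimes S^m\C^2\longrightarrow S^{3m-2}\C^2,\qquad
(f\wedge g)\otimes h\longmapsto J(f,g)\,h,$$
where $J$ is the Jacobian of two binary forms. Applied to the torsion $d^\nabla\varphi$, it gives a
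section $\tau(\varphi)$ of $S^{3m-2}E$. This section does not depend on the local connection
$\nabla$ on $E$, because $S^m\C^2\otimes\mathfrak{sl}_2$ has highest weight $m+2<3m-2$. If the
geometry is locally homogeneous, all values of $\tau(\varphi)$ lie in one $\SL$-orbit.

Take $x,x'\in X$ over distinct points $y,y'\in C$, and a coordinate $t$ at $y$. Choose
$i\in\{-m,2-m\}$ such that a covector $\beta$ at $x$, dual to the summand $L^i$, is not
proportional to $dt$. Then $J(dt,\beta)\neq0$. For $j=m,m-2,m-4,m-6$, choose
$s_j\in{\rm Hom}(L^i,L^j)$ with a simple zero at $y$ and a multiple zero at $y'$. This is possible
because $\deg L^{j-i}\geq8$. For $c\in\C^4$, put
$$\varphi_c=\Bigl(1+\sum_jc_js_j\Bigr)\circ\varphi.$$
This is again an isomorphism. We have $\tau(\varphi_c)(x')=\tau(\varphi)(x')$, and
$$\tau(\varphi_c)(x)=\tau(\varphi)(x)+J(dt,\beta)\sum_jc_jv_j,$$
where $v_j$ is a nonzero vector of the summand $L^j$ at $x$. These values fill an affine space of
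dimension four. So they are not all in the orbit of $\tau(\varphi)(x')$.
\end{proof}

We construct $Q$ from two cocharacters $\lambda,\lambda':\C^*\to K$ and two disjoint reduced
divisors $D,D'$ on $C$. Its local sections are the meromorphic maps $k$ to $K$ which are
holomorphic outside $D+D'$, and for which $\lambda(t)k$ is holomorphic along $D$ and
$\lambda'(t)k$ is holomorphic along $D'$. Here $t$ is a local coordinate centered at the point in
question. Let $\dot\lambda,\dot\lambda'\in\fk={\rm Lie}(K)$ be the derivatives of the two
cocharacters.

The {\it levels} $(i_b,i'_b)$ of a nonzero $b\in\fk$ are the smallest weights of $\Ad\lambda$ and of
$\Ad\lambda'$ that occur in $b$. A basis of $\fk$ is {\it adapted} if the $i_b$ are the weights of
$\Ad\lambda$ and the $i'_b$ are those of $\Ad\lambda'$, with multiplicities. Equivalently, the
basis splits both decreasing weight filtrations.

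\begin{lemma}\label{toric}
Suppose that an adapted basis contains $\dot\lambda$ and $\dot\lambda'$ as two distinct elements.
Attach to each element $b$ the line bundle $M_b=\cO(i_bD+i'_bD')$, twisted by $\cO(D)$ if
$b=\dot\lambda$, and by $\cO(D')$ if $b=\dot\lambda'$. If $M_{\dot\lambda}$ and $M_{\dot\lambda'}$
have degree less than $-\deg(D+D')$, then
$$\At(Q)\simeq\cO(-D-D')\oplus\bigoplus_bM_b.$$
\end{lemma}

\begin{proof}
Sections of $\At(Q)$ are operators $\eta\,\partial_t+f$, with $\eta$ holomorphic and $f$ a
meromorphic function with values in $\fk$. Along $D$ the condition on them is that
$$\Ad(\lambda(t))f-\eta\dot\lambda/t$$
is holomorphic, and similarly along $D'$. The operators with $f=0$ form the subbundle
$TC(-D-D')\simeq\cO(-D-D')$. Since the basis is adapted, the image of $\eta\,\partial_t+f\mapsto f$
is $\bigoplus_bM_b\cdot b$. The summands with $b\neq\dot\lambda,\dot\lambda'$ lift to $\At(Q)$ with
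$\eta=0$. The other two lift because $H^1(C,M_b^{-1}(-D-D'))=0$.
\end{proof}

\begin{lemma}\label{lattice}
Let $K=\T\ltimes U$ be defined over $\Q$, with $\T$ a split torus and $U$ unipotent. Suppose that
$K$ has an automorphism $\theta$ of finite order, defined over $\Q$, which preserves $\T$ and fixes
no nontrivial character of $\T$. Then $K(\C)$ has a lattice.
\end{lemma}

\begin{proof}
Twist $K$ by $\theta$, using a cyclic extension of $\Q(\sqrt{-1})$ whose degree is the order of
$\theta$. The result is a solvable group over $\Q(\sqrt{-1})$ with no nontrivial rational
character. By the compactness criterion of \cite{BH}, its integral points are discrete and
cocompact in $K(\C)$.
\end{proof}

\begin{theorem}\label{high}
For $n=9$ and for every $n\geq11$, there is a compact complex manifold of dimension $n$ with a
holomorphic $\SL$-geometry that is not locally homogeneous on any nonempty open set.
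\end{theorem}

\begin{proof}
By Theorem \ref{struct}, a geometry that is not locally homogeneous has no open local orbit. So by
Lemma \ref{nonhom} it suffices to realize \eqref{goal} with $m=n-1$. Fix a point $o\in C$ and put
$H=\cO(2o)$. Any two positive powers of $H$ have disjoint reduced divisors.

{\it The case $n=9$.} Let $\T=\{t_1t_2t_3=1\}\subset(\C^*)^3$, and let $\lambda(t)=(t,t^{-1},1)$.
Given integers with $w_1+w_2+w_3=0$, consider the characters
$$t_1^{-w_2}t_2^{w_3},\qquad t_2^{-w_2}t_3^{w_3},\qquad t_3^{-w_2}t_1^{w_3}.$$
They have $\lambda$-weights $w_1,w_2,w_3$, and they are permuted by the cyclic shift of the $t_i$.
Let $\T$ act on $\C^6$ by the characters attached to the triples $(1,3,-4)$ and $(2,4,-6)$. By
Lemma \ref{lattice}, the group $K=\T\ltimes\C^6$ has a lattice.

Let $y$ be the basis vector of weight $-6$, and put $\lambda'=\exp(y)\,\lambda\exp(-y)$. Then
$\dot\lambda'=\dot\lambda+6y$. The following vectors form an adapted basis:
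\begin{itemize}
\item $\dot\lambda$ and $\dot\lambda'$, with levels $(0,-6)$ and $(-6,0)$;

\item a nonzero element of ${\rm Lie}(\T)$ commuting with $y$, with levels $(0,0)$;

\item the other basis vectors of $\C^6$, with levels $(j,j)$ for $j=1,2,3,4,-4$.
\end{itemize}
Take $\cO(D)=H^3$, $\cO(D')=H^4$ and $L=\cO(7o)$. Then
$$\cO(-D-D')=L^{-2},\qquad\cO(D'-6D)=L^{-4},\qquad\cO(D-6D')=L^{-6}.$$
The remaining summands in Lemma \ref{toric} are $L^0,L^2,L^4,L^6,L^8$ and $L^{-8}$. This is
\eqref{goal} with $m=8$.

{\it The case $n\geq11$.} Let $U$ be the two-step nilpotent group whose Lie algebra has basis
$x_1,x_2,y_1,y_2,z,w,w'$ and nonzero brackets
$$[y_1,x_1]=[y_2,x_2]=z,\qquad[y_2,x_1]=w,\qquad[y_1,x_2]=w'.$$
Let $\T=(\C^*)^2$, with coordinate characters $\chi_1,\chi_2$ written additively. Let it act with
weight $\chi_i$ on $x_i$ and weight $-\chi_i$ on $y_i$. Put $K_0=\T\ltimes U$. Let $\theta$ invert
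$\T$, exchange $x_i$ with $y_i$, and send $(z,w,w')$ to $(-z,-w',-w)$. This involution satisfies
the hypothesis of Lemma \ref{lattice}.

Put $g=\exp(y_1+y_2)$, and
$$\lambda(t)=(t^{a_1},t^{a_2}),\qquad\lambda'(t)=g\,(t^{b_1},t^{b_2})\,g^{-1}.$$
Let $e_1,e_2$ be the standard basis of ${\rm Lie}(\T)$. The vectors $e_i,y_i,x_i,z,w,w'$ have
$\lambda$-weights $0,-a_i,a_i,0,a_1-a_2,a_2-a_1$. The vectors
$$e_i+y_i,\quad y_i,\quad x_1+z+w,\quad x_2+z+w',\quad z,\quad w,\quad w'$$
have $\lambda'$-weights $0,-b_i,b_1,b_2,0,b_1-b_2,b_2-b_1$. We choose the data as follows.
$$
\begin{array}{c|ccccc}
 &(a_1,a_2)&(b_1,b_2)&\cO(D)&\cO(D')&L\\ \hline
n\text{ odd}&(6,1)&(1,3)&H&H^2&\cO(o)\\
n\text{ even}&(3,2)&(22,23)&H^5&H&H^2
\end{array}
$$
The next table gives an adapted basis in each case, with the levels and the line bundles of Lemma
\ref{toric}. The odd case is on the left and the even case is on the right.
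$$
\begin{array}{l|c|l||l|c|l}
b&(i_b,i'_b)&M_b&b&(i_b,i'_b)&M_b\\ \hline
\dot\lambda&(0,-3)&L^{-10}&\dot\lambda&(0,-23)&L^{-9}\\
\dot\lambda'&(-6,0)&L^{-8}&\dot\lambda'&(-3,0)&L^{-7}\\
e_1&(0,-1)&L^{-4}&e_1&(0,-22)&L^{-11}\\
e_2+y_2&(-1,0)&L^{-2}&e_2+y_2&(-2,0)&L^{-5}\\
x_2+z+w'&(-5,3)&L^{2}&x_2+z+w'&(-1,23)&L^{9}\\
x_1&(6,-2)&L^{4}&x_1&(3,-1)&L^{7}\\
x_1-x_2+w&(1,1)&L^{6}&x_1-x_2+w&(1,1)&L^{3}\\
x_2+z&(0,2)&L^{8}&x_2&(2,0)&L^{5}\\
x_1+w&(5,0)&L^{10}&x_1+z+w&(0,22)&L^{11}
\end{array}
$$
The levels are read off from the two lists of weight vectors. For example,
$$x_1-x_2+w=(x_1+z+w)-(x_2+z+w')+w'$$
has second level $\min(b_1,b_2,b_2-b_1)=1$ in both cases.

The bundle $\cO(-D-D')$ is $L^{-6}$ in the odd case and $L^{-3}$ in the even case. So Lemma
\ref{toric} applies. For the group $K_0$, the Atiyah bundle is the sum of the $L^{\pm j}$, where
$j=2,4,6,8,10$ in the odd case and $j=3,5,7,9,11$ in the even case.

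It remains to add the missing summands. Multiply $U$ by a plane $\C^2$ on which $\T$ acts with
weights $\pm\chi$, and let $\theta$ exchange the two axes. This adds a line bundle and its dual to
$\At(Q)$. The characters $\chi_1,\chi_2$ give the line bundles $H^8,H^7$ in the odd case, and
$H^{37},H^{33}$ in the even case. The exponents are coprime, so any pair $H^{\pm k}$ can be added
in this way. Multiplying $U$ by a central copy of $\C$, fixed by $\theta$, adds $L^0$.

For odd $n\geq11$ we add $L^0$, and $L^{\pm j}$ for even $j$ with $12\leq j\leq m$. For even
$n\geq12$ we add $L^{\pm1}$, and $L^{\pm j}$ for odd $j$ with $13\leq j\leq m$. The resulting group
has a lattice by Lemma \ref{lattice}, and \eqref{goal} holds.
\end{proof}

\section{Related open questions}

\textbf{Dimensions eight and ten.}

These are the only dimensions $n\geq3$ covered by neither Theorem \ref{low} nor Theorem \ref{high}.
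Theorem \ref{struct} applies to them, but we do not know whether they contain $\SL$-geometries that
are not locally homogeneous.

\textbf{The dimension of the base.}

In the examples of Section \ref{s6} the bundle $E$ comes from an elliptic curve. It is natural to
ask {\it whether the Calabi--Yau orbifold $Y$ in Theorem \ref{struct} can have dimension at least
two.}

\textbf{Nontrivial isotropy.}

Theorem \ref{fib} shows that the isotropy of a unimodular geometry on a compact complex manifold
cannot jump from dimension zero. One would like to know {\it for which other generic isotropy
algebras the dimension of the local orbits must be constant.}

\end{document}
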